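\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,times}

\newcommand{\CONGEST}{\ensuremath{\mathsf{CONGEST}}}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hmu}{\widehat{\mu}}
\DeclareMathOperator{\load}{load}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\newtheorem{definition}{Definition}

\title{Tight Superlinear Bounds for Distributed\\ Subgraph Detection and Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In distributed subgraph detection, a network must decide whether it contains a fixed pattern $H$. Some patterns need almost $n^2$ rounds in the \CONGEST{} model. However, the known superlinear lower bounds are for particular constructions, and the known general upper bound depends only on the size of the pattern.

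We determine the round complexity, up to polylogarithmic factors, of every connected vertex-labelled pattern whose complexity exceeds $n^{3/2}$. We define a rational number $\gamma(H)$ by a flow problem inside $H$. Detecting a labelled copy of $H$ requires $\widetilde\Omega(n^{2-\gamma(H)})$ rounds, even with randomization, and all labelled copies can be counted deterministically in $\Ot(n^{2-\gamma(H)}+n^{3/2})$ rounds. In this range, therefore, reductions from two-party set disjointness give the true complexity.

For unlabelled patterns, the same bounds hold for detection whenever $H$ is a core. They hold for counting the copies of \emph{every} connected $H$, with $\gamma$ minimized over the homomorphic images of $H$.
\end{abstract}

\section{Introduction}

In the \emph{$H$-freeness} problem, the nodes of a network $G$ must decide whether $G$ has a subgraph isomorphic to a fixed connected graph $H$. A constant number of rounds suffices in the \LOCAL{} model. In the \CONGEST{} model, where an edge carries $B$ bits per round, the complexity depends heavily on $H$.

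Fischer, Gonen and Oshman~\cite{FGO17,FGKO18} showed that it can be superlinear: for each $k\ge2$ they built a pattern that requires $\Omega(n^{2-1/k}/(Bk))$ rounds. Eden et al.~\cite{EFFKO22} then gave an $\Ot(n^{2-2/(3h+1)})$-round algorithm for all patterns with $h$ vertices. These results leave the complexity of an individual pattern open. \emph{What makes a pattern hard, and how many rounds does a given pattern need?}

We answer this question for the whole range above $n^{3/2}$. The answer is the following parameter. We view an edge as a set of two vertices, and write $\partial A$ for the set of edges leaving a vertex set $A$.

\begin{definition}[The parameter $\gamma$]
A \emph{split} of $H$ is a triple $(e,f,A)$, where $e,f\in E(H)$ and $A\subseteq V(H)$ satisfy $e\subseteq A$ and $f\cap A=\emptyset$. A \emph{flow} assigns a weight $\varphi(P)\ge0$ to each path $P$ that starts in $e$ and ends in $f$. Its \emph{value} is its total weight. For $S\subseteq V(H)$, let $\load(S)$ be the total weight of the paths that contain a vertex of $S$. We define
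\[
\gamma(H)=\min\ \max_{g\in\partial A}\ \load(g).
\]
The minimum is over all splits, and all flows of value $2$ in which every vertex has load at most $1$. If there is no such flow, we set $\gamma(H)=2$.
\end{definition}

The number $\gamma(H)$ is the minimum of finitely many linear programs, so it is rational and computable. Note that a path contributes to the load of an edge even if it visits only one endpoint.

Our main theorem is about the \emph{labelled} problem. Here each node of $G$ has a label in $V(H)$, and a \emph{labelled copy} is a homomorphism $H\to G$ that sends every $v\in V(H)$ to a node with label $v$.

\begin{theorem}\label{thm:main}
Let $H$ be a fixed connected graph with at least one edge, and let $\gamma=\gamma(H)$.
\begin{enumerate}
\item[(a)] If $\gamma<2$, every randomized algorithm that detects a labelled copy of $H$ requires $\Omega(n^{2-\gamma}/B)$ rounds.
\item[(b)] For $B=\Theta(\log n)$, a deterministic algorithm counts the labelled copies of $H$ in $\Ot(n^{2-\gamma}+n^{3/2})$ rounds. The same holds for counting all homomorphisms $H\to G$.
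\end{enumerate}
\end{theorem}

Thus the complexity is $\widetilde\Theta(n^{2-\gamma})$ if $\gamma\le1/2$, and it is $\Ot(n^{3/2})$ otherwise.

The theorem carries over to unlabelled patterns in two ways. Recall that $H$ is a \emph{core} if every homomorphism from $H$ to itself is an automorphism.

\begin{corollary}\label{cor:detect}
For every connected $H$, the $H$-freeness problem can be solved in $\Ot(n^{2-\gamma(H)}+n^{3/2})$ rounds. If $H$ is a core and $\gamma(H)<2$, it requires $\Omega(n^{2-\gamma(H)}/B)$ rounds.
\end{corollary}

For counting, $H$ need not be a core. A \emph{homomorphic image} of $H$ is a simple graph obtained by partitioning $V(H)$ into independent sets and merging each set into one vertex. Let $\gamma^*(H)$ be the minimum of $\gamma$ over the homomorphic images of $H$.

\begin{corollary}\label{cor:count}
For every connected $H$, the subgraphs of $G$ isomorphic to $H$ can be counted in $\Ot(n^{2-\gamma^*(H)}+n^{3/2})$ rounds. If $\gamma^*(H)<2$, counting them requires $\Omega(n^{2-\gamma^*(H)}/B)$ rounds.
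\end{corollary}

Here are two concrete consequences. Let $K_p^{(3)}$ be the $p$-clique with every edge replaced by a path of three edges.

\begin{corollary}\label{cor:examples}
For every $p\ge4$, the complexity of $K_p^{(3)}$-freeness is $\widetilde\Theta(n^{2-2/\lfloor p^2/4\rfloor})$. For large constant $\ell$, the complexity of counting the paths with $\ell$ edges is $n^{2-\Theta(1/\ell)}$.
\end{corollary}

In contrast, a path of fixed length can be \emph{detected} in $O(1)$ rounds~\cite{Even17,KR17}.

Two cases remain open. When $\gamma(H)>1/2$, the two bounds of Theorem~\ref{thm:main} do not meet. For unlabelled detection of a pattern that is not a core, we prove only the upper bound.

\subsection{Overview of the Proof}

The lower bound generalizes the construction of~\cite{FGO17}. An element of a universe of size $n^2$ is split into pieces, and a path $P$ carries a piece of $\varphi(P)\log n$ bits from Alice's edge $e$ to Bob's edge $f$. Vertex loads of at most $1$ keep the number of nodes at $O(n)$. Edge loads of at most $\gamma$ keep the cut at $O(n^\gamma)$ edges.

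Most of the work is in the upper bound. The number of copies of $H$ is a multilinear form with one argument for each edge of $H$. Fixing all but two of the arguments leaves a matrix. We show that across a network cut with $s$ edges, this matrix has rank $\Ot(ns^{1/\gamma})$. The reason is that the absence of a good flow in $H$ forces a sequence of separators in $H$ that have small entropy on average (Lemma~\ref{lem:sweep}). This step must lose no constant factor, because any loss would appear in the exponent.

We then turn low rank into an algorithm. Well-connected clusters of the network learn their own edges. An identity for low-rank matrices expresses the form through simpler evaluations of the same form, which exchange vectors no longer than the rank. We apply this identity recursively along the edge-connectivity hierarchy of the network. The total length of the vectors fits the available bandwidth when $\gamma\le1/2$, which is the source of the term $n^{3/2}$.

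\subsection{Related Work}

Censor-Hillel~\cite{CH22} surveys distributed subgraph finding. Tight bounds are known for trees~\cite{Even17,KR17}, for $4$-cycles and odd cycles of length at least $5$~\cite{DKO14,KR17}, and for $4$-cliques~\cite{CK20,CCGL21}. All of these are at most linear. Gonen and Oshman~\cite{GO17} gave polynomial lower bounds for broader classes of patterns. Near-quadratic lower bounds are known for some patterns of treewidth $2$~\cite{KN21} and for long induced cycles~\cite{LM21}. Labelled patterns were studied in~\cite{KN21}, where they are called multicolored.

To our knowledge, the bound of~\cite{EFFKO22} is the best published upper bound for general patterns (see also~\cite{CE26}). Since $\gamma(H)\ge4/|V(H)|$ (Section~\ref{sec:unlabelled}), Corollary~\ref{cor:detect} improves its exponent for every $H$. A tight bound for \emph{all} patterns would have to cover triangles. There the bounds are $\Omega(\log\log n)$~\cite{AS25} and $\Ot(n^{1/3})$~\cite{CPSZ21}, and a polynomial lower bound would imply new circuit lower bounds~\cite{EFFKO22}.

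We use several ideas from outside distributed computing. Flows that charge a path to every edge it meets appear in Marx's work on submodular width~\cite{Marx13}, as do reductions that copy coordinates along connected sets. Marx rounds a fractional separator of a hypergraph to a separator of small submodular cost, losing a constant factor. Lemma~\ref{lem:sweep} is a lossless version for graphs. It starts from a distance function, as he does, but the analysis is different. Lemma~\ref{lem:factor} is a form of the Schur complement expansion from the study of partition rank~\cite{CM23,MZ26}. The passage from homomorphism counts to subgraph counts follows Lov\'asz~\cite{Lov12} and Curticapean, Dell and Marx~\cite{CDM17}.

\section{Preliminaries}

\paragraph{Notation.}
The pattern $H$ has $h\ge2$ vertices. Hidden constants, and the exponent of the logarithm hidden by $\Ot$, may depend on $H$. Logarithms are to base $2$. We write $\one_S$ for the indicator vector of $S$. For a vector $x$, its positive and negative parts are $x^+$ and $x^-$, so that $x=x^+-x^-$.

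\paragraph{The \CONGEST{} model.}
The network has at most $n$ nodes, which know $n$ and have distinct $O(\log n)$-bit identifiers. In each synchronous round, a node may send $B$ bits over each incident edge. Local computation is unrestricted. Our upper bounds use $B=\Theta(\log n)$.

In a detection problem, some node must report a copy if and only if one exists. In a counting problem, the nodes output integers that sum to the count. Our algorithm does more: every node learns the count for its component. Randomized algorithms may err with probability $1/3$.

We allow disconnected networks. For bounds of order at least $n^{3/2}$ this changes the complexity by at most a logarithmic factor, because an algorithm for connected networks can be repeated $O(\log n)$ times in each component, followed by a majority vote.

\paragraph{Two-party communication complexity.}
In \emph{set disjointness}, Alice and Bob hold subsets $X,Y$ of a universe $\Omega$ and must decide whether $X\cap Y=\emptyset$. This requires $\Omega(|\Omega|)$ bits, even with shared randomness~\cite{KS92,Raz92}.

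\paragraph{Submodular functions.}
Throughout, a submodular function $\mu$ on the subsets of $V(H)$ is nonnegative and has $\mu(\emptyset)=0$. Its \emph{Lov\'asz extension} to nonnegative vectors is
\[
\hmu(x)=\int_0^\infty\mu(\{v: x_v>\theta\})\,d\theta .
\]
It is convex and positively homogeneous~\cite{Lov83}, hence subadditive, and $\hmu(\one_S)=\mu(S)$. If $x$ is an integer vector with support $S$, the definition gives
\begin{equation}\label{eq:peel}
\hmu(x)=\mu(S)+\hmu(x-\one_S).
\end{equation}

\section{The Lower Bound}\label{sec:lower}

Assume that $\gamma=\gamma(H)<2$. Fix a split $(e,f,A)$ and a rational flow $\varphi$ that attain $\gamma$, and discard the paths of weight zero.

\subsection{Informal Description}

Each path of the flow is a coordinate. A node with label $v$ stores the coordinates of the paths through $v$, and adjacent nodes agree on the coordinates they share. An edge of type $e$ or $f$ then specifies all the coordinates, and a labelled copy forces the two specifications to be equal.

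For example, the pattern of~\cite{FGO17} has $2k$ paths of weight $1/k$, and each cut edge meets at most one of them. This gives $\gamma\le1/k$. A cycle of length at least $4$ has $\gamma\le1$, by two paths of weight $1$. A clique on at least $4$ vertices has $\gamma\le3/2$: take $A=e$ and put weight $1/2$ on each of the four edges between $e$ and $f$. The last two examples recover the exponents of~\cite{DKO14} for odd cycles and of~\cite{CK20} for cliques.

\subsection{The Lower Bound Family}

Let $D$ be a common denominator of the weights, and let $N$ be the $D$-th power of an integer. Put $\Omega=\prod_P[N^{\varphi(P)}]$, so that $|\Omega|=N^2$. For $\omega\in\Omega$ and $v\in V(H)$, let $\omega_v$ be the restriction of $\omega$ to the paths through $v$.

\begin{definition}[The graph $G_{X,Y}$]
Let $X,Y\subseteq\Omega$. The nodes of $G_{X,Y}$ are the pairs $(v,\omega_v)$, and such a node has label $v$. For each edge $g=\{u,v\}$ of $H$, we join $(u,\omega_u)$ to $(v,\omega_v)$
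\begin{itemize}
\item for all $\omega\in X$, if $g=e$;
\item for all $\omega\in Y$, if $g=f$;
\item for all $\omega\in\Omega$, otherwise.
\end{itemize}
\end{definition}

There are $N^{\load(\{v\})}$ nodes with label $v$, and $N^{\load(g)}$ edges of each type $g\ne e,f$. This gives the first property.

\begin{property}\label{prop:size}
The graph $G_{X,Y}$ has at most $hN$ nodes. Only $O(N^\gamma)$ edges join a node with label in $A$ to a node with label outside $A$.
\end{property}

\begin{property}\label{prop:ends}
Each path of the flow contains exactly one endpoint of $e$ and exactly one endpoint of $f$.
\end{property}
\begin{proof}
Each path contains an endpoint of $e$. The weights sum to $2$, and the loads of the two endpoints sum to at most $2$, so no path contains both. The same holds for $f$.
\end{proof}

\begin{lemma}\label{lem:copy}
The graph $G_{X,Y}$ contains a labelled copy of $H$ iff $X\cap Y\ne\emptyset$.
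\end{lemma}
\begin{proof}
If $\omega\in X\cap Y$, then $v\mapsto(v,\omega_v)$ is a labelled copy. Conversely, suppose that a labelled copy maps $e$ to the edge given by $\omega\in X$, and $f$ to the edge given by $\omega'\in Y$. Let $P$ be a path of the flow. The images of consecutive vertices of $P$ agree in coordinate $P$. By Property~\ref{prop:ends}, the first image stores coordinate $P$ of $\omega$ and the last stores coordinate $P$ of $\omega'$. As this holds for every $P$, we have $\omega=\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Choose $N=\Theta(n)$ with $hN\le n$. Alice simulates the nodes of $G_{X,Y}$ with labels in $A$, and Bob simulates the rest. Each player knows all edges incident to these nodes. By Property~\ref{prop:size}, simulating one round costs $O(n^\gamma B)$ bits. By Lemma~\ref{lem:copy}, one further bit lets them decide disjointness. Since this needs $\Omega(n^2)$ bits, the number of rounds is $\Omega(n^{2-\gamma}/B)$.
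\end{proof}

\section{The Upper Bound}

Throughout this section,
\[
\beta=\min\{\gamma(H),1/2\},\qquad T=n^{2-\beta}.
\]
Our goal is an algorithm with $\Ot(T)$ rounds. Each component of the network works separately, so we assume that $G$ is connected.

\subsection{Separators in the Pattern}

Let $e,f$ be disjoint edges of $H$. A \emph{sweep} is a sequence of pairs $(L_t,R_t)$ of subsets of $V(H)$, for $t=1,\dots,N$, such that
\begin{itemize}
\item $L_t\cup R_t=V(H)$, and every edge of $H$ lies inside $L_t$ or inside $R_t$;
\item $e\subseteq L_t$ and $f\subseteq R_t$;
\item $L_1\subseteq L_2\subseteq\dots\subseteq L_N$.
\end{itemize}
Its \emph{separators} are the sets $X_t=L_t\cap R_t$.

\begin{lemma}\label{lem:sweep}
Let $y$ assign nonnegative integers to the vertices and edges of $H$. Suppose that for every path $P$ from $e$ to $f$, the vertices and edges that meet $P$ have total weight at least $N\ge1$. Then there is a sweep of length $N$ such that every submodular $\mu$ satisfies
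\[
\sum_{t=1}^N\mu(X_t)\le\sum_{v\in V(H)}y_v\,\mu(\{v\})+\sum_{g\in E(H)}y_g\,\mu(g).
\]
\end{lemma}

\begin{proof}
\emph{The sweep.}
Let $x_v=y_v+\sum_{g\ni v}y_g$. Define the length of a walk $v_0,\dots,v_j$ to be
\[
\sum_{i=0}^jx_{v_i}-\sum_{i=1}^jy_{v_{i-1}v_i}.
\]
Let $r(v)$ be the minimum length of a walk from $e$ to $v$, and put $l(v)=r(v)-x_v$. Since $y_{uv}\le\min\{x_u,x_v\}$, the minimum is attained by a path, $l(v)\ge0$ for all $v$, and $l(v)=0$ for $v\in e$. The length of a path is at least the weight that it meets, so $r(v)\ge N$ for $v\in f$.

For every edge $uv$, extending a shortest walk gives $l(v)\le r(u)-y_{uv}$, and symmetrically $l(u)\le r(v)-y_{uv}$. Hence the intervals $I_v=\{l(v)+1,\dots,r(v)\}$ satisfy
\[
|I_v|=x_v,\qquad |I_u\cap I_v|\ge y_{uv}.
\]
For $t\ge1$, let $L_t=\{v:l(v)<t\}$ and $R_t=\{v:r(v)\ge t\}$. Then $X_t=\{v:t\in I_v\}$. If $u\notin R_t$, then $u$ and all its neighbors lie in $L_t$. So the first $N$ pairs form a sweep.

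\medskip\noindent\emph{Reduction to one time step.}
Place $y_v$ copies of each set $\{v\}$ at distinct times in $I_v$. Place $y_{uv}$ copies of each edge $uv$ at distinct times in $I_u\cap I_v$. Let $\mathcal S_t$ be the family placed at time $t$. Its members are distinct subsets of $X_t$. Define
\[
m_t=\sum_{S\in\mathcal S_t}\one_S,\qquad \sigma_t=\sum_{i\le t}(m_i-\one_{X_i}).
\]
Each vertex $v$ occurs in exactly $|I_v|$ of the placed sets, all at times in $I_v$. Therefore $\sigma_t(v)=0$ unless both $t$ and $t+1$ lie in $I_v$. We claim that for every $t\ge1$,
\begin{equation}\label{eq:step}
\sum_{S\in\mathcal S_t}\mu(S)+\hmu(\sigma_{t-1}^+)+\hmu(\sigma_t^-)\ \ge\ \mu(X_t)+\hmu(\sigma_{t-1}^-)+\hmu(\sigma_t^+).
\end{equation}
When we sum over all $t$, the terms involving $\hmu$ cancel. Dropping the terms $\mu(X_t)\ge0$ with $t>N$ then proves the lemma.

\medskip\noindent\emph{Proof of \eqref{eq:step}.}
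Write
\[
X=X_t,\quad a=\sigma_{t-1}^-,\quad b=\sigma_t^+,\quad a'=\sigma_t^-,\quad b'=\sigma_{t-1}^+,\quad M=m_t+a'+b'.
\]
These vectors are supported in $X$, and they satisfy
\[
a+b=M-\one_X,\qquad b'_v>0\Rightarrow a_v=0,\qquad a'_v>0\Rightarrow b_v=0 .
\]
In particular $M\ge1$ on $X$, and $a',b'$ have disjoint supports.

Keep $a',b',M$ fixed, and let $(a,b)$ range over all nonnegative real vectors that satisfy these conditions. They form a box, on which $\hmu(a)+\hmu(b)$ is convex. It therefore suffices to prove \eqref{eq:step} at a corner, where $a_vb_v=0$ for all $v$. At a corner, let $X^-$ consist of the vertices with $a_v>0$ or $a'_v>0$, and let $X^+=X\setminus X^-$. Then $a'$ is supported in $X^-$ and $b'$ in $X^+$. With products taken coordinatewise,
\[
a=(M-1)\one_{X^-},\qquad b=(M-1)\one_{X^+}.
\]

For $u\in X^-$, let $\Gamma_u$ be the set of $v\in X^+$ with $uv\in\mathcal S_t$. Let $X^0=\{u\in X^-:\Gamma_u\ne\emptyset\}$. For $u\in X^0$, repeated use of submodularity gives
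\[
\sum_{v\in\Gamma_u}\mu(\{u,v\})\ge\mu(\{u\}\cup\Gamma_u)+(|\Gamma_u|-1)\,\mu(\{u\}).
\]
Make these replacements on the left side of \eqref{eq:step}, and divide the resulting terms into two groups.
\begin{itemize}
\item The first group has the stars $\{u\}\cup\Gamma_u$, the members of $\mathcal S_t$ inside $X^+$, and $b'$. Their vectors sum to $M\one_{X^+}+\one_{X^0}$.
\item The second group has the new singletons, the members of $\mathcal S_t$ inside $X^-$, and $a'$. Their vectors sum to $M\one_{X^-}-\one_{X^0}$.
\end{itemize}
By subadditivity and \eqref{eq:peel}, the left side of \eqref{eq:step} is at least
\begin{align*}
\hmu(M\one_{X^+}+\one_{X^0})+\hmu(M\one_{X^-}-\one_{X^0})
&=\hmu(b)+\mu(X^+\cup X^0)+\hmu(M\one_{X^-}-\one_{X^0})\\
&\ge\hmu(b)+\hmu(M\one_{X^-}+\one_{X^+})\\
&=\hmu(b)+\mu(X)+\hmu(a).\qedhere
\end{align*}
\end{proof}

Next we apply the lemma to entropy. This is the only place where the upper bound uses the definition of $\gamma$.

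\begin{lemma}\label{lem:cover}
Let $(e,f,A)$ be a split, and let $s\ge1$ satisfy $2s^{1/\beta}\le n$. Let $Z$ be a set of maps $z:V(H)\to[n]$ such that, for each $uv\in\partial A$, the pair $(z(u),z(v))$ takes at most $s$ values. Then there are a sweep and sets $\Pi_t$ of maps $X_t\to[n]$ such that
\begin{itemize}
\item every $z\in Z$ has $z|_{X_t}\in\Pi_t$ for some $t$, and
\item $\sum_t|\Pi_t|=O(ns^{1/\beta}\log^2n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=\log_ns$ and $\delta=\log_n(2s^{1/\beta})$. Then $\kappa/\beta<\delta\le1$, so $c=\kappa/\delta$ is less than $\gamma(H)$.

Consider the linear program that maximizes the value of a flow, subject to load at most $1$ on each vertex and at most $c$ on each edge of $\partial A$. Its value is less than $2$, since otherwise a scaled-down solution would contradict $c<\gamma(H)$. Its dual has a rational optimum $y$, supported on $V(H)\cup\partial A$. Every path from $e$ to $f$ meets weight at least $1$ under $y$, and $\sum_vy_v+c\sum_gy_g<2$. Clear denominators and apply Lemma~\ref{lem:sweep}. We obtain a sweep with the following property:
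\begin{quote}
$(*)$ If $\nu$ is submodular, at most $1$ on vertices, and at most $c$ on the edges of $\partial A$, then $\nu(X_t)<2$ for some $t$.
\end{quote}

Let $Z'\subseteq Z$ be nonempty, and let $z$ be uniform in $Z'$. Let $\mu(X)$ be the entropy of $z|_X$ divided by $\log n$. This function is submodular, at most $1$ on vertices, and at most $\kappa$ on the edges of $\partial A$. Define
\[
\nu(X)=\min_{Y\subseteq X}\bigl(\mu(Y)/\delta+|X\setminus Y|\bigr).
\]
This function is also submodular: if $Y_1,Y_2$ attain the minimum for $X_1,X_2$, use $Y_1\cup Y_2$ and $Y_1\cap Y_2$ for $X_1\cup X_2$ and $X_1\cap X_2$. Taking $Y=\emptyset$ and $Y=X$ shows that $\nu$ meets the hypotheses of $(*)$.

So there are $t$ and $Y\subseteq X_t$ with $\mu(Y)/\delta+|X_t\setminus Y|<2$. If $Y=X_t$, then $\mu(X_t)<2\delta\le1+\delta$. Otherwise $|X_t\setminus Y|=1$ and $\mu(Y)<\delta$, so again $\mu(X_t)<1+\delta$.

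Thus $z|_{X_t}$ has entropy at most $\eta=(1+\delta)\log n$. Call a value of $z|_{X_t}$ \emph{popular} if its probability is at least $2^{-\eta-1}$. There are at most $2^{\eta+1}=4ns^{1/\beta}$ popular values. By Markov's inequality, applied to the negative logarithm of the probability, they account for at least a $1/(\eta+1)$ fraction of $Z'$.

Start with $Z'=Z$. Repeatedly add the popular values to $\Pi_t$ and remove the maps that they cover. Since $|Z|\le n^h$, the set is empty after $O(\log^2n)$ repetitions.
\end{proof}

\subsection{Clusters in the Network}

Let $K$ be the least power of two that is at least $n^\beta$. Compute $K$ forests, each a maximal forest of what remains of $G$ after the earlier ones are deleted. Their union $G^*$ is the usual sparse connectivity certificate~\cite{NI92}. Each forest takes $O(n)$ rounds, by flooding the minimum identifier in each remaining component.

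We then send $G^*$ and all the labels to every node, by pipelining over the first forest. The total time is $O(Kn)=O(T)$, because $\beta\le1/2$. From now on, anything determined by $G^*$ and the labels is known to all nodes.

For $k\in\{1,2,4,\dots,K\}$, two nodes are in the same \emph{$k$-class} if no cut of $G^*$ with fewer than $k$ edges separates them. We call the $K$-classes \emph{clusters}.

\begin{property}\label{prop:public}
Every edge of $G$ between different clusters belongs to $G^*$.
\end{property}
\begin{proof}
The endpoints of an edge outside $G^*$ are connected in each of the $K$ edge-disjoint forests.
\end{proof}

\begin{property}\label{prop:cuts}
For each power of two $k<K$, we can assign to each cluster $C$ a union of clusters $S(C)\supseteq C$, with fewer than $2k$ edges of $G^*$ leaving it, so that the following holds. If $C,C'$ lie in different $2k$-classes, then $C'\cap S(C)=\emptyset$ or $C\cap S(C')=\emptyset$.
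\end{property}
\begin{proof}
Take a Gomory--Hu tree of $G^*$~\cite{GH61}. This is a weighted tree on $V(G)$ in which the weight of each edge is the size of the cut of $G^*$ that it defines. The edge connectivity of two nodes is the least weight on the tree path between them.

Root the tree and choose a node in each cluster $C$. Let $S(C)$ be the subtree below the first edge of weight less than $2k$ on the way from this node to the root. If there is no such edge, let $S(C)=V(G)$. As $2k\le K$, this cut splits no cluster.

If $C,C'$ lie in different $2k$-classes, the tree path between their chosen nodes has an edge of weight less than $2k$. Say it lies between the node of $C$ and the lowest common ancestor of the two nodes. Then $S(C)$ excludes $C'$.
\end{proof}

Fix a prime field $\F$ with $n^h<|\F|\le2n^h$. Its elements take $O(\log n)$ bits, and our counts are determined by their residues in $\F$. After the preprocessing above, the algorithm communicates only through the following primitive.

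\begin{lemma}[Aggregation]\label{lem:agg}
Let $k\le K$ be a power of two, and let each node hold a vector in $\F^D$. Suppose that each coordinate is assigned to a $k$-class and is zero at all nodes outside that class. Then in $O((D/k+n)\log n)$ rounds, every node learns the sum of each coordinate assigned to its class.
\end{lemma}
\begin{proof}
We use the integrality gap of the Steiner forest cut relaxation~\cite{AKR95,GW95}. Suppose that a graph has nonnegative edge costs, and that $\xi\ge0$ puts weight at least $1$ on every cut that splits one of a given family of vertex sets. Then some forest connects each of the sets and costs at most $2\sum_g\xi_g\,\mathrm{cost}(g)$.

For the $k$-classes of $G^*$ we may take $\xi\equiv1/k$. Choose $k$ such forests in turn, giving cost $2^j$ to an edge that has been used $j$ times. Each choice multiplies the total cost of $G^*$ by at most $1+2/k$. The final total is $O(n^2)$, so each edge is used $O(\log n)$ times. All nodes compute these forests locally.

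Assign at most $\lceil D/k\rceil$ coordinates to each forest. In each of its trees, sum these coordinates at a root and broadcast the sums. With pipelining this takes $O(D/k+n)$ steps. One step of all the forests together takes $O(\log n)$ rounds.
\end{proof}

\subsection{The Counting Form and Its Rank}

Let $U$ be the set of ordered pairs of nodes that lie in the same cluster or form an edge of $G^*$. By Property~\ref{prop:public}, it contains all edges of $G$. Orient the edges of $H$ arbitrarily. For vectors $w_g\in\F^U$, one for each $g\in E(H)$, and a scalar $w_0\in\F$, define
\[
\Phi(w)=w_0\sum_{z:V(H)\to V(G)}\ \prod_{g=(u,v)}w_g(z(u),z(v)),
\]
where $w_g$ is zero outside $U$. This form is linear in each argument. The extra argument $w_0$ lets us treat the final answer as a linear form, like the intermediate results.

For $g=(u,v)$, let $x_g(a,b)=1$ if $ab\in E(G)$ and the labels of $a,b$ are $u,v$. Otherwise let $x_g(a,b)=0$. With $x_0=1$, the value $\Phi(x)$ is the number of labelled copies. To count homomorphisms, drop the condition on the labels.

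For distinct $e,f\in E(H)$, fixing all other arguments leaves a bilinear form in $w_e$ and $w_f$. Let $M^{e,f}(w)$ be its matrix, with rows and columns indexed by $U$.

\begin{lemma}\label{lem:rank}
Let $S$ be a union of clusters with at most $s$ edges of $G^*$ leaving it, where $s\ge1$. For all $e\ne f$ and all $w$, consider the submatrix of $M^{e,f}(w)$ whose rows are the pairs inside $S$ and whose columns are the pairs outside $S$. Its rank is $O(ns^{1/\beta}\log^2n)$.
\end{lemma}
\begin{proof}
The rank is at most $n^2$, so we may assume that $2s^{1/\beta}\le n$. If $e$ and $f$ share a vertex, the submatrix is zero. Otherwise, divide the sum defining $\Phi$ according to $A=z^{-1}(S)$. There are $O(1)$ choices of $A$, and only those for which $(e,f,A)$ is a split contribute. Fix one of them.

At most $s$ pairs of $U$ go from $S$ to its complement. So Lemma~\ref{lem:cover} applies to the set $Z$ of maps with $z^{-1}(S)=A$ that send every edge of $H$ into $U$. Divide $Z$ according to the least $t$ with $z|_{X_t}\in\Pi_t$, and according to the value $\pi=z|_{X_t}$.

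We claim that each class $(t,\pi)$ contributes a matrix of rank at most one. Apart from $z|_{X_t}=\pi$, its summand is a product of
\begin{itemize}
\item indicators for the condition $z^{-1}(S)=A$, one for each vertex;
\item one factor for each edge of $H$; and
\item indicators for the conditions $z|_{X_i}\notin\Pi_i$ with $i<t$.
\end{itemize}
Each factor depends only on $z|_{L_t}$ or only on $z|_{R_t}$. For the last kind, this holds because $X_i\subseteq L_i\subseteq L_t$. The map $z$ is fixed on $L_t\cap R_t$, and $e\subseteq L_t$ and $f\subseteq R_t$. Hence the sum is a function of the row times a function of the column, as claimed. The total rank is at most $\sum_t|\Pi_t|$.
\end{proof}

We now refine the partition $\{V(G)\}$ into the partition into clusters, in $O(\log^2n)$ \emph{stages}. For each power of two $k<K$, number the $2k$-classes by distinct strings of $\lceil\log n\rceil$ bits. For $0\le j<\lceil\log n\rceil$, the \emph{parts} of stage $(k,j)$ are defined as follows. Two nodes are in the same part if they lie in the same $k$-class and the numbers of their $2k$-classes agree in the first $j$ bits. The stages are ordered lexicographically, and a final stage has the clusters as its parts.

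A part $W$ of stage $(k,j)$ lies inside a $k$-class. It is the union of two \emph{children} $W_1,W_2$ in the next stage, one of which may be empty. Each child is a union of $2k$-classes. Let $U(W)$ be the set of pairs that lie in a common cluster contained in $W$. Let $M_W^{e,f}(w)$ be the submatrix of $M^{e,f}(w)$ with rows $U(W_1)$ and columns $U(W_2)$.

\begin{lemma}\label{lem:budget}
For each stage $(k,j)$ and all $e\ne f$,
\[
\sum_W\ \max_w\ \operatorname{rank}M_W^{e,f}(w)=O(kT\log n),
\]
where the sum is over the parts of the stage.
\end{lemma}
\begin{proof}
Let $\rho=O(nk^{1/\beta}\log^2n)$ be the bound of Lemma~\ref{lem:rank} for $s=2k$. The matrix $M_W^{e,f}(w)$ has a block for each pair of clusters $C\subseteq W_1$ and $C'\subseteq W_2$. Write it as a sum of two matrices. The first keeps the blocks with $C'\cap S(C)=\emptyset$. The second keeps the other blocks, all of which have $C\cap S(C')=\emptyset$ by Property~\ref{prop:cuts}.

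In the first matrix, the rows belonging to $C$ have rank at most $\min\{|C|^2,\rho\}$, by Lemma~\ref{lem:rank} for $S(C)$. In the second, the columns belonging to $C'$ have rank at most $\min\{|C'|^2,\rho\}$, by the same lemma with $e$ and $f$ exchanged. The sum in the statement is therefore at most
\[
\sum_C\min\{|C|^2,\rho\}\le\sum_C|C|\sqrt\rho=O\bigl(n^{3/2}k^{1/(2\beta)}\log n\bigr).
\]
Since $\beta\le1/2$ and $k\le K/2<n^\beta$, we have $k^{1/(2\beta)-1}\le n^{1/2-\beta}$. The bound follows.
\end{proof}

\subsection{The Algorithm}

A rank factorization of $M_W^{e,f}(w)$ depends on the other arguments $w$, which are spread over the network. The next identity avoids this problem: the only matrix that it inverts is taken at a fixed point.

\begin{lemma}[cf.~\cite{CM23,MZ26}]\label{lem:factor}
Let $M(w)$ be a matrix over $\F$ with at most $n^2$ rows, whose entries are multilinear in the vectors $(w_g)_{g\in\Gamma}$. Let $w^\circ$ maximize its rank. Let $M(w^\circ)[I,J]$ be an invertible submatrix of this rank, with inverse $Q$. For $\Delta\subseteq\Gamma$, let $M_\Delta$ be $M$ evaluated at $w_g$ for $g\in\Delta$ and at $w^\circ_g$ for $g\notin\Delta$. Then
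\begin{equation}\label{eq:factor}
M(w)=\sum(-1)^l\,M_{\Delta_0}[\cdot,J]\;Q\;M_{\Delta_1}[I,J]\;Q\cdots M_{\Delta_l}[I,J]\;Q\;M_{\Delta_{l+1}}[I,\cdot].
\end{equation}
The sum is over all $l\ge0$ and all ordered partitions $(\Delta_0,\dots,\Delta_{l+1})$ of $\Gamma$ in which only the first and last sets may be empty.
\end{lemma}
\begin{proof}
Every minor of order $|I|+1$ vanishes at all points over $\F$, and has degree at most $n^2<|\F|$ in each variable. So it is the zero polynomial.

Evaluate $M$ at $(w^\circ_g+\varepsilon_gw_g)_{g\in\Gamma}$, with formal variables $\varepsilon_g$. By multilinearity the result is $\widetilde M=\sum_\Delta M_\Delta\prod_{g\in\Delta}\varepsilon_g$. The submatrix $\widetilde M[I,J]$ is invertible over the power series in the $\varepsilon_g$, and all larger minors vanish. Hence
\[
\widetilde M=\widetilde M[\cdot,J]\;\widetilde M[I,J]^{-1}\;\widetilde M[I,\cdot].
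\]
Put $E=\widetilde M[I,J]-M_\emptyset[I,J]$, so that $\widetilde M[I,J]^{-1}=\sum_{l\ge0}(-QE)^lQ$. Comparing the coefficients of $\prod_{g\in\Gamma}\varepsilon_g$ gives \eqref{eq:factor}.
\end{proof}

For a part $W$, let $x_g^W$ agree with $x_g$ on $U(W)$ and be zero elsewhere. Thus $x_g^W=x_g^{W_1}+x_g^{W_2}$.

We first apply Lemma~\ref{lem:agg} with $k=K$ and $D=O(n^2)$, with node $a$ contributing the entries $x_g(a,b)$ for $b$ in its cluster. After $\Ot(n^2/K+n)=\Ot(T)$ rounds, every node of each cluster $C$ knows all the vectors $x_g^C$. The rest of the algorithm is a recursion on the following tasks.

\begin{definition}[Tasks]
A \emph{task} at a given stage designates one argument of $\Phi$ as \emph{open}. It designates some of the other edge arguments as \emph{private}, and all remaining arguments as \emph{public}. For each part $W$ of the stage:
\begin{itemize}
\item each public argument has a value, which may depend on $W$ and is known to all nodes of $W$;
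\item each private argument $g$ has the value $x_g^W$.
\end{itemize}
These values turn $\Phi$ into a linear form in the open argument. The task is \emph{solved} when, for every $W$, the nodes of $W$ hold vectors that sum to the coefficient vector of this form.

A \emph{split task}, at a stage other than the last, also assigns a side $i(g)\in\{1,2\}$ to each private argument $g$. The value of $g$ is then $x_g^{W_{i(g)}}$.
\end{definition}

\begin{lemma}\label{lem:tasks}
Every task and every split task can be solved in $\Ot(T)$ rounds.
\end{lemma}
\begin{proof}
If there are no private arguments, or the stage is the last one, a single node of each part computes the answer. Otherwise we reduce as follows, in all parts simultaneously.

\medskip\noindent\emph{Tasks.}
By multilinearity, a task with $s\ge1$ private arguments is the sum of $2^s$ split tasks. Two of these put all private arguments on the same side. Together they form a \emph{single} task at the next stage, in which both children of $W$ inherit the public values of $W$. We solve that task and the other $2^s-2$ split tasks, and each node adds up its vectors.

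\medskip\noindent\emph{Split tasks that use one side.}
We solve the corresponding task at the next stage, and discard the answer for the other child.

\medskip\noindent\emph{Split tasks that use both sides.}
Let the stage be $(k,j)$ and the open argument be $o$. Choose private arguments $e,f$ with $i(e)=1$ and $i(f)=2$. In part $W$ we need the expression
\[
(x_e^{W_1})^{\mathsf T}\,M_W^{e,f}(w)\,x_f^{W_2}
\]
as a linear form in $w_o$. Apply Lemma~\ref{lem:factor} to $M_W^{e,f}$, with $\Gamma$ the set of arguments other than $e$ and $f$. The objects $w^\circ,I,J,Q$ can be chosen from $G^*$ alone, so all nodes know them for every part. The sum \eqref{eq:factor} has $O(1)$ terms, and the list of partitions is the same in every part. We treat the terms one at a time.

Each term is a product of at least two factors $M_\Delta$, separated by copies of $Q$. Exactly one factor has $o\in\Delta$. We evaluate the product from both ends towards this factor.

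Consider a factor $M_\Delta$ to the left of it, and let $\xi$ be the row vector obtained so far. Either $\xi=x_e^{W_1}$, or $\xi$ is a vector on $I$ known to all nodes of $W$. We need the $J$-coordinates of $\xi M_\Delta$. They are coordinates of the answer to the following split task:
\begin{itemize}
\item the argument $f$ is open;
\item the argument $e$ has value $\xi$, and is private only if this is the first factor;
\item the arguments in $\Delta$ keep their values and their status;
\item all other arguments are public, with their values from $w^\circ$.
\end{itemize}
This split task has fewer private arguments, since $f$ is no longer private. We solve it, and then use Lemma~\ref{lem:agg} to sum the $J$-coordinates within each part. Each part lies in a $k$-class, and by Lemma~\ref{lem:budget} all the parts together have $O(kT\log n)$ such coordinates. So this aggregation takes $\Ot(T)$ rounds. The nodes of $W$ then multiply by $Q$ to obtain the next vector $\xi$.

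The factors on the right are handled symmetrically, with $e$ open. Finally, the factor with $o\in\Delta$ is a split task with $o$ open, in which $e$ and $f$ take the vectors obtained from the left and from the right. As there are at least two factors, at least one of these vectors is public. So this split task also has fewer private arguments. Its answer needs no aggregation: each node multiplies its vector by $(-1)^l$ and adds it to its output.

\medskip\noindent\emph{Cost.}
Let $a_s$ and $b_s$ be the largest numbers of aggregations used by a task and by a split task, respectively, with at most $s$ private arguments. Then $a_0=b_0=0$. A split task that uses both sides costs $O(b_{s-1}+1)$. A task costs $O(1)$ such split tasks in each of $O(\log^2n)$ stages. Hence
\[
a_s=O\bigl((b_{s-1}+1)\log^2n\bigr),\qquad b_s\le\max\{a_s,\ O(b_{s-1}+1)\}.
\]
Both quantities are $O(\log^{2s}n)$, and $s\le|E(H)|$.
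\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The only part of the first stage is $V=V(G)$. Write $x_g=x_g^V+x'_g$. The vector $x'_g$ is supported on pairs in different clusters, so all nodes know it, by Property~\ref{prop:public}. By multilinearity, $\Phi(x)$ is the sum of the answers to $2^{|E(H)|}$ tasks at the first stage. In each of them $w_0$ is open, and each edge argument is either private or has the public value $x'_g$. We solve these tasks by Lemma~\ref{lem:tasks}, and sum the resulting scalars over a spanning tree. The total time is $\Ot(T)=\Ot(n^{2-\gamma}+n^{3/2})$.
\end{proof}

\section{Unlabelled Patterns}\label{sec:unlabelled}

\begin{proof}[Proof of Corollary~\ref{cor:detect}]
For the upper bound we use color coding~\cite{AYZ95}. A random labelling turns a given embedding of $H$ into a labelled copy with probability $h^{-h}$. So there is a list of $O(\log n)$ labellings that covers all injective maps $V(H)\to V(G)$. The nodes learn all identifiers in their component in $O(n)$ rounds, find such a list locally, and run Theorem~\ref{thm:main}(b) on each labelling.

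For the lower bound, the labels of $G_{X,Y}$ define a homomorphism $G_{X,Y}\to H$. Composing it with an embedding of $H$ in $G_{X,Y}$ gives a homomorphism $H\to H$. If $H$ is a core, this is an automorphism, and undoing it turns the embedding into a labelled copy. So $G_{X,Y}$ contains $H$ iff it contains a labelled copy, and the reduction of Section~\ref{sec:lower} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $H_1,\dots,H_r$ be the pairwise non-isomorphic homomorphic images of $H$. They are all connected. Let $\hom(H',G)$ be the number of homomorphisms $H'\to G$. We use three standard facts~\cite{Lov12,CDM17}.
\begin{enumerate}
\item The number of copies of $H$ in $G$ is $\mathrm{sub}(G)=\sum_ic_i\hom(H_i,G)$, where the rational coefficients $c_i$ are all nonzero.
\item The categorical product satisfies $\hom(H_i,G\times Q)=\hom(H_i,G)\hom(H_i,Q)$.
\item There are graphs $Q_1,\dots,Q_r$ for which the matrix $(\hom(H_i,Q_j))_{i,j}$ is invertible.
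\end{enumerate}
The upper bound follows from the first fact and Theorem~\ref{thm:main}(b).

For the lower bound, say $\gamma(H_1)=\gamma^*(H)$. By the three facts, $\hom(H_1,G)$ is a fixed linear combination of the numbers $\mathrm{sub}(G\times Q_j)$. Let $G=G_{X,Y}$ be the graph of Section~\ref{sec:lower} for $H_1$. For $\Lambda\subseteq V(H_1)$, let $G_\Lambda$ be its subgraph induced by the nodes with labels in $\Lambda$. The sum
\[
\sum_{\Lambda\subseteq V(H_1)}(-1)^{|V(H_1)\setminus\Lambda|}\hom(H_1,G_\Lambda)
\]
counts the homomorphisms $H_1\to G$ that use every label. A bijective homomorphism from $H_1$ to itself is an automorphism, so these are the labelled copies composed with automorphisms. By Lemma~\ref{lem:copy}, the sum is positive iff $X\cap Y\ne\emptyset$.

Alice and Bob can therefore decide disjointness by simulating a counting algorithm on the $O(1)$ networks $G_\Lambda\times Q_j$. Each has $O(N)$ nodes and a cut of $O(N^{\gamma^*(H)})$ edges. After each run, Alice sends the sum of her nodes' outputs modulo $n^h+1$. A constant number of repetitions makes all the counts correct with probability $2/3$. With $N=\Theta(n)$ chosen small enough, the bound follows as before.
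\end{proof}

The same proof applies to counting \emph{induced} copies of a connected graph. That count is also a finite linear combination of homomorphism counts from connected graphs~\cite{CDM17}, and $\gamma$ is then minimized over the graphs with nonzero coefficient.

\begin{property}\label{prop:gamma}
Every connected graph $H$ on $h\ge2$ vertices has $\gamma(H)\ge4/h$.
\end{property}
\begin{proof}
For any split, the edges of $\partial A$ have at most $h/2$ endpoints on one of the two sides. Every path from $e$ to $f$ meets these endpoints. So in a flow of value $2$, one of them has load at least $4/h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $H=K_p^{(3)}$ with $p\ge4$, and put $q=\lfloor p^2/4\rfloor$. Call the original vertices \emph{branch vertices}, and call the paths that replace the edges \emph{threads}.

\medskip\noindent\emph{The graph $H$ is a core.}
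Its shortest odd cycles are the subdivided triangles, of length $9$. A homomorphism $H\to H$ is therefore injective on each of them. Any two neighbors of a branch vertex lie on a common such cycle, so branch vertices map to branch vertices. Any two branch vertices also lie on a common such cycle, so they are permuted. The only walk of length $3$ between two distinct branch vertices is their thread. Hence the map is an automorphism.

\medskip\noindent\emph{We have $\gamma(H)\le2/q$.}
Divide the branch vertices into sets of sizes $\lfloor p/2\rfloor$ and $\lceil p/2\rceil$, and cut the middle edges of the $q$ threads between them. Let $e$ be the middle edge of a thread between two branch vertices $a_1,a_2$ on the first side. Choose $f$ in the same way on the second side.

Send weight $2/q$ through each cut thread. If the thread starts at $a_i$, this weight comes directly from $e$ to $a_i$. If it starts at another branch vertex, half of the weight comes through $a_1$ and half through $a_2$, along the connecting threads. The second side is symmetric. The vertices $a_1,a_2$ have load $1$, every vertex has load at most $1$, and each cut edge has load $2/q$.

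\medskip\noindent\emph{We have $\gamma(H)\ge2/q$.}
For any split, $\partial A$ contains an inclusion-minimal set of edges separating $e$ from $f$. Both sides of this minimal cut are connected. So it has either two edges, both in one thread, or one edge in each thread that crosses a bipartition of the branch vertices. In both cases it has at most $q$ edges, and one of them has load at least $2/q$.

\medskip
Since $2/q\le1/2$, the first claim follows from Corollary~\ref{cor:detect}.

For the second claim, let $p$ be the largest odd number with $3\binom p2\le\ell$. The graph $K_p^{(3)}$ has an Euler tour with $3\binom p2$ edges, so it is a homomorphic image of the path with $\ell$ edges. This path therefore has $\gamma^*=O(1/\ell)$. By Property~\ref{prop:gamma}, it also has $\gamma^*\ge4/(\ell+1)$. Now apply Corollary~\ref{cor:count}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AKR95} A.~Agrawal, P.~Klein, R.~Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.}, 1995.
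\bibitem{AYZ95} N.~Alon, R.~Yuster, U.~Zwick. Color-coding. \emph{J. ACM}, 1995.
\bibitem{AS25} S.~Assadi, J.~Sundaresan. Distributed triangle detection is hard in few rounds. arXiv:2504.01802, 2025.
\bibitem{CH22} K.~Censor-Hillel. Distributed subgraph finding: progress and challenges. arXiv:2203.06597.
\bibitem{CCGL21} K.~Censor-Hillel, Y.-J.~Chang, F.~Le~Gall, D.~Leitersdorf. Tight distributed listing of cliques. \emph{SODA}, 2021.
\bibitem{CE26} K.~Censor-Hillel, J.~Ewaied. A local-counting approach for distributed induced path detection. arXiv:2611.34185, 2026.
\bibitem{CPSZ21} Y.-J.~Chang, S.~Pettie, T.~Saranurak, H.~Zhang. Near-optimal distributed triangle enumeration via expander decompositions. \emph{J. ACM}, 2021.
\bibitem{CM23} A.~Cohen, G.~Moshkovitz. Partition and analytic rank are equivalent over large fields. \emph{Duke Math. J.}, 2023.
\bibitem{CDM17} R.~Curticapean, H.~Dell, D.~Marx. Homomorphisms are a good basis for counting small subgraphs. \emph{STOC}, 2017.
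\bibitem{CK20} A.~Czumaj, C.~Konrad. Detecting cliques in CONGEST networks. \emph{Distributed Computing}, 2020.
\bibitem{DKO14} A.~Drucker, F.~Kuhn, R.~Oshman. On the power of the congested clique model. \emph{PODC}, 2014.
\bibitem{EFFKO22} T.~Eden, N.~Fiat, O.~Fischer, F.~Kuhn, R.~Oshman. Sublinear-time distributed algorithms for detecting small cliques and even cycles. \emph{DISC}, 2019; \emph{Distributed Computing}, 2022.
\bibitem{Even17} G.~Even et al. Three notes on distributed property testing. \emph{DISC}, 2017.
\bibitem{FGKO18} O.~Fischer, T.~Gonen, F.~Kuhn, R.~Oshman. Possibilities and impossibilities for distributed subgraph detection. \emph{SPAA}, 2018.
\bibitem{FGO17} O.~Fischer, T.~Gonen, R.~Oshman. Superlinear lower bounds for distributed subgraph detection. arXiv:1711.06920, 2017.
\bibitem{GW95} M.~Goemans, D.~Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 1995.
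\bibitem{GH61} R.~Gomory, T.~C.~Hu. Multi-terminal network flows. \emph{J. SIAM}, 1961.
\bibitem{GO17} T.~Gonen, R.~Oshman. Lower bounds for subgraph detection in the CONGEST model. \emph{OPODIS}, 2017.
\bibitem{KS92} B.~Kalyanasundaram, G.~Schnitger. The probabilistic communication complexity of set intersection. \emph{SIAM J. Discrete Math.}, 1992.
\bibitem{KN21} J.~H.~Korhonen, A.~Nikabadi. Beyond distributed subgraph detection: induced subgraphs, multicolored problems and graph parameters. \emph{OPODIS}, 2021.
\bibitem{KR17} J.~H.~Korhonen, J.~Rybicki. Deterministic subgraph detection in broadcast CONGEST. \emph{OPODIS}, 2017.
\bibitem{LM21} F.~Le~Gall, M.~Miyamoto. Lower bounds for induced cycle detection in distributed computing. \emph{ISAAC}, 2021.
\bibitem{Lov83} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.
\bibitem{Lov12} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. AMS, 2012.
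\bibitem{Marx13} D.~Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. \emph{J. ACM}, 2013.
\bibitem{MZ26} G.~Moshkovitz, D.~G.~Zhu. Schur complements for tensors and multilinear commutative rank. arXiv:2603.11038, 2026.
\bibitem{NI92} H.~Nagamochi, T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 1992.
\bibitem{Raz92} A.~Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 1992.
\end{thebibliography}

\end{document}
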